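\documentclass[aps,prl,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{\lvert#1\rangle}
\def\bra#1{\langle#1\rvert}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\Zn{\mathbb{Z}_8}
\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cA{\mathcal{A}}

\begin{document}
\title{Blind Quantum Computing with Imperfect Sources at Constant Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A client who can emit single qubits can hide a computation from a quantum server. Real sources are noisy, biased and leaky, and the known remedies multiply the number of pulses by a factor that grows with the size of the computation and with the level of security. Here we show that this factor can be made constant. From $O(k+\log(1/\epsilon))$ pulses, each with up to $0.5\%$ of noise and of arbitrary coherent leakage, the server distils $k$ blind qubits with composable error $\epsilon$. With laser or thermal light sent over a link of transmittance $\eta$, a total of $O((k+\log(1/\epsilon))/\eta)$ pulses suffices, and we prove that this number is optimal up to a constant factor. The client needs neither quantum gates nor quantum memory. The results are theoretical and asymptotic.
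\end{abstract}

\maketitle

Large quantum computers are likely to be used through a network, by clients who own little quantum hardware and have no reason to trust the operator. The blind quantum computing (BQC) protocol of Broadbent, Fitzsimons and Kashefi~\cite{BFK} protects such a client unconditionally. She sends one randomly rotated qubit for each site of a cluster state, and the secret rotations mask her measurement instructions. Barz \emph{et al.}~\cite{Barz} realised this scheme with four photons and two blind qubits. They also measured what an actual source gives away, finding a Holevo information of $0.169\pm0.074$ bits for their single-qubit rotations. As obstacles to a larger implementation they named surplus photons, loss, and angles that are not uniformly distributed. A fixed leak per qubit accumulates, so a long computation needs a way to turn imperfect pulses into nearly ideal blind qubits. The question is how many pulses this costs.

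For the corresponding classical problem the answer is known. Leaky oblivious-transfer correlations can be converted into secure ones at a constant rate, by encoding many secrets jointly in an algebraic-geometry code~\cite{HIKN,IKOS}.

The quantum protocols have instead distilled each qubit from a batch of its own. To obtain $k$ qubits with total error $\epsilon$, each batch must then grow as $\log(k/\epsilon)$. Dunjko, Kashefi and Leverrier~\cite{DKL} used $O(\eta^{-4}\log(k/\epsilon))$ laser pulses per qubit on a link of transmittance $\eta$. Decoy states reduce the dependence on loss to $\eta^{-1}$ in analyses that are not composable~\cite{XuLo,Jiang}, and Garnier \emph{et al.}~\cite{Garnier} proved composable security with $\eta^{-2}$. Kapourniotis \emph{et al.}~\cite{Leaks} treated sources that reveal the secret completely with some probability, again at logarithmic overhead. To handle noise as well, their client prepares encoded states of many qubits. They left open the case of sources that leak a little, coherently, in every pulse.

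In the present work we remove the growing factor. All $k$ qubits are distilled together, from $O(k+\log(1/\epsilon))$ single pulses, under one model that covers noise, bias, surplus photons and coherent side channels. With loss the cost is multiplied by $1/\eta$, and we prove a matching lower bound. We use codes with addressable transversal $T$ gates, of a kind recently constructed in Refs.~\cite{SanJose,Lin,Meiburg}, following constant-overhead magic-state distillation~\cite{WHY}. In magic-state distillation the operator is honest and the state is public. Our main step is to show that suitable codes also keep the angles secret from a server who misreports his measurements.

\section*{Blind qubits from imperfect sources}

We count angles in units of $\pi/4$, modulo 8. With $\omega=e^{i\pi/4}$, we write $\ket{+_\theta}=(\ket0+\omega^\theta\ket1)/\sqrt2$ and $Z(\theta)=\mathrm{diag}(1,\omega^\theta)$. For a vector $\phi$, the state $\ket{+_\phi}$ is the corresponding tensor product.

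A protocol \emph{prepares $k$ blind qubits with error $\epsilon$} if two conditions hold for every input $\phi\in\Zn^k$ of the client. First, an honest server ends within trace distance $\epsilon$ of $\ket{+_\phi}$, where an abort counts as a failure. Second, a fixed simulator that holds one copy of $\ket{+_\phi}$, and knows nothing else about $\phi$, can replace the client and her source in front of any server. This replacement must change the final state of the server, together with the abort flag and any system entangled with him, by at most $\epsilon$ in trace distance. This is the composable notion of remote state preparation~\cite{DFPR,DK,Asym}.

In each pulse the client records an angle $\theta$ with probability $p_\theta$, and a state $\rho_\theta$ leaves her laboratory. This state may occupy any number of modes, and a cheating server receives all of them. An honest server extracts a qubit in a state $\sigma_\theta$, which includes any noise on the link. We say that the pulse has \emph{noise} at most $\nu$ if
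\begin{equation}
\sum_\theta p_\theta\bra{+_\theta}\sigma_\theta\ket{+_\theta}\ge1-\nu ,
\end{equation}
and \emph{leakage} at most $\lambda$ if some channel $\Lambda$, independent of $\theta$, satisfies
\begin{equation}\label{eq:leak}
\sum_\theta\sqrt{\frac{p_\theta}{8}}\,
\Big\|\sqrt{\rho_\theta}\sqrt{\Lambda(\ket{+_\theta}\bra{+_\theta})}\Big\|_1\ge\sqrt{1-\lambda}.
\end{equation}
For uniform angles, noise that is independent of the secret has no leakage. A pulse that is ideal except with probability $\lambda$ has leakage at most $\lambda$. So does a coherent side channel $\ket{+_\theta}\ket{e_\theta}$ with $|\langle e|e_\theta\rangle|^2\ge1-\lambda$ for some fixed $\ket e$. A bias in the angles alone gives $\lambda=1-(\sum_\theta\sqrt{p_\theta})^2/8$.

The pulses are independent, but they need not be identical, and the protocol does not depend on $p_\theta$ or $\rho_\theta$. We assume that the client has fair coins for her classical processing, and that the operations of an honest server are ideal.

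\emph{Result 1. If every pulse has noise and leakage at most $1/200$, then $k$ blind qubits can be prepared with error $\epsilon$ from $O(k+\log(1/\epsilon))$ pulses, in a constant number of rounds and in polynomial time. The same holds for any fixed leakage $\lambda<1/2$ if $\nu\le1/(200R)$, where $R$ is an integer with $[4\lambda(1-\lambda)]^{R/2}\le1/200$.}

\section*{Distillation at constant overhead}

The protocol repeats one step with different codes. A \emph{code} is a binary linear space $\cC$ of pairs $(y,y')\in\F_2^N\times\F_2^k$ in which every $y'$ occurs. We regard its words as integer vectors with entries 0 and 1, and let $\cA$ be their additive span modulo 8. We require that $\cA$ contain no pair $(0,u')$ with $u'\ne0$. Then $\cA$ is the graph of a homomorphism $\ell:A\to\Zn^k$ on a subgroup $A$ of $\Zn^N$. We write $C$ for the binary space of the first parts $y$.

The step converts $N$ qubits with angles $\theta\in\Zn^N$ into $k$ qubits with target angles $\phi\in\Zn^k$.

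(i) The server measures the parity checks of $C$ in the computational basis. He picks a vector $b$ in the observed coset of $C$, applies $X^b$, and reports $b$.

(ii) The client draws $s\in\{0,1\}^k$ uniformly and sets $\tilde\theta_i=(-1)^{b_i}\theta_i$ and $\tilde\phi_j=(-1)^{s_j}\phi_j$. She draws $\delta\in\Zn^N$ uniformly among the solutions of
\begin{equation}\label{eq:delta}
(\tilde\theta+\delta)\cdot y=\tilde\phi\cdot y' \pmod 8\quad\text{for all }(y,y')\in\cC ,
\end{equation}
and sends $s$ and $\delta$.

(iii) The server applies $Z(\delta_i)$ to qubit $i$. He measures the operators $X^y$ with $(y,0)\in\cC$ to detect or correct errors, decodes, and applies $X^s$.

Equation~\eqref{eq:delta} has solutions because the homomorphism $u\mapsto\tilde\phi\cdot\ell(u)$ extends from $A$ to $\Zn^N$. For ideal inputs, the state after (i) is proportional to $\sum_{y\in C}\omega^{\tilde\theta\cdot y}\ket y$. The rotations turn it into $\sum_{y\in C}\omega^{\tilde\phi\cdot y'}\ket y$, which encodes $\ket{+_{\tilde\phi}}$ in a Calderbank--Shor--Steane code. The final flips give $\ket{+_\phi}$. For a repetition code, the step is essentially the one used in Refs.~\cite{DKL,Asym}.

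Blindness rests on the following observation. The state vector of an ideal pulse depends on $\theta$ only through $\omega^{v\theta}$ with $v=0$ or $1$. Every form of leakage appears as weight on the other \emph{frequencies} $v$. We therefore call an entry of a vector $v\in\Zn^N$ \emph{faulty} if it lies outside $\{0,1\}$. Each of our codes has a set of \emph{good} vectors with this property:

\emph{(P) If $v$ and $w$ are good, and $u\in A$ has $u_i=\pm(w_i-v_i)$ for every $i$, then $\ell(u)\in\{0,\pm1\}^k$.}

The signs in (P) are arbitrary, and this is what covers every report $b$. We use three codes (see Appendix for their construction).

The \emph{repetition code} of length $R$ has $k=1$, and $v$ is good if fewer than half of its entries are faulty. It suppresses leakage.

The \emph{31-qubit code} consists of the affine functions on $\F_2^5$, with $y'$ the value at the origin and $y$ the other values. A vector is good if it has no faulty entry. This code suppresses noise, as in magic-state distillation~\cite{BK,LC}.

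The \emph{outer code} exists for every $h=64,64^2,\dots$. It has $h$ outputs, and its inputs form $51h$ blocks of 4095 qubits. A vector is good if at most $h$ blocks contain a faulty entry. Phase errors in any $h$ blocks can be corrected in polynomial time.

For Result~1 we take the smallest such $h$ that is at least $k$ and $\log_2(1/\epsilon)$, and we pad $\phi$ with zeros. Every pulse first passes through the step with $R=1$, which randomises its errors. If $\lambda>1/200$, a repetition step of the stated length $R$ follows.

Next come four \emph{cleaning rounds}. In each round, groups of five qubits pass through the repetition code, and their outputs pass through the 31-qubit code. For each output of the round, 20 independent attempts are made. The server names the first attempt in which he detected no error, or the first attempt if all failed. The other 19 are discarded.

In all of these steps the target angles are fresh and uniformly random. Finally the outer code is applied, with the client's input $\phi$ as the target. The number of pulses is $N_0=\kappa h$, where $\kappa$ does not depend on $h$. We show in the Appendix that the error is at most $2^{-h}$.

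\section*{Blind qubits from lossy light pulses}

Loss lets a cheating server keep the pulses that reveal most and declare the others missing. Consider a phase-randomised source that emits $m$ photons in the state $\ket{+_\theta}^{\otimes m}$, with $\theta$ uniform. The number $m$ follows a Poisson distribution, as for a laser, or a thermal distribution, as for one arm of a down-conversion source. The client controls its mean. Each photon reaches an honest server independently with a known probability $\eta$, while a cheating server receives every photon. As in Refs.~\cite{DKL,Garnier}, the honest server can recognise a non-empty pulse and store one photon from it.

\emph{Result 2. Suppose that the link acts independently on different pulses and that each stored photon has noise at most $1/200$. Then $k$ blind qubits can be prepared with error $\epsilon$ from $O((k+\log(1/\epsilon))/\eta)$ pulses of mean photon number at most one.}

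We use a simple form of the decoy-state method~\cite{Hwang,LMC}. Let $\mu=1/(1600\kappa)$. The client sends $M=\lceil8N_0/(\mu\eta)\rceil$ pulses. With equal probability, each is a \emph{signal} of mean photon number $\mu$ or a \emph{decoy} of mean photon number 1. The server lists the pulses that arrived. The client aborts if the list has more than $18N_0/\mu$ entries or contains fewer than $N_0$ signals. Otherwise she announces the first $N_0$ signals on the list, and these are distilled as above. A pulse with several photons is almost always a decoy, so a short list cannot contain many multi-photon signals, whatever the loss.

No protocol does better by more than a constant factor.

\emph{Result 3. Suppose that the client sends $M$ polarisation-encoded pulses, each diagonal in photon number and with mean photon number at most one given all earlier events. Allow arbitrary classical interaction. If the protocol prepares $k\ge1$ blind qubits with error $\epsilon$, then}
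\begin{equation}\label{eq:lower}
\eta M\ge(1-11\epsilon)k\qquad\text{and}\qquad(1-\eta)^M\le11\epsilon .
\end{equation}

For $\eta\le1/2$ and $\epsilon\le1/100$, the optimal number of pulses is therefore $\Theta((k+\log(1/\epsilon))/\eta)$.

\section*{Blind and verified computations}

Because the guarantee is composable, the distilled qubits can replace ideal ones in any protocol, at the price of adding $\epsilon$ to its error. The protocol of Ref.~\cite{BFK} is perfectly and composably blind~\cite{DFPR}. A computation on a cluster of $S$ qubits can thus be delegated with error $\epsilon$ using $O(S+\log(1/\epsilon))$ imperfect pulses, or $O((S+\log(1/\epsilon))/\eta)$ lossy ones. In particular, $O(S)$ imperfect pulses give error $2^{-S}$. In the optimised protocol of Ref.~\cite{Barz}, only the qubits that carry a secret rotation count towards $S$.

The quantity measured in Ref.~\cite{Barz} is the Holevo information about the angles modulo $\pi$. For uniform $\phi$ it vanishes in the simulation. By continuity of the conditional entropy~\cite{Winter}, it is exponentially small in $h$ after distillation, for all $k$ angles together.

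Verification carries over as well. The verification protocol of Ref.~\cite{Asym} uses only the states $\ket{+_\theta}$, so it can be run with an imperfect source at a constant multiple of its ideal quantum communication.

\section*{Discussion}

We have shown that the imperfections identified in the first BQC experiment need not change how the number of pulses scales with the size of the computation. The total cost falls from $k\log(k/\epsilon)$ to $k+\log(1/\epsilon)$, and the dependence on loss becomes optimal, with composable security throughout.

This is a statement about scaling, and we report no experiment or simulation. The outer code alone uses about $2\times10^5$ inputs per output, and the cleaning rounds add many orders of magnitude. At present sizes, the earlier protocols remain cheaper where they apply. We also do not claim that the apparatus of Ref.~\cite{Barz} meets our threshold.

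Our model has three further limits. Result~1 assumes independent pulses. Result~2 assumes that single-photon emissions have no side channel. Result~3 concerns the preparation of blind qubits, and does not exclude cheaper ways to hide a particular computation. The main practical question is how small the constant can be made, and (P) gives a purely classical criterion for the search for better codes.

\section{Appendix}

\subsection{Proof of blindness for distilled BQC}

We purify the client's records, as in security proofs for key distribution with imperfect devices~\cite{GLLP}. The simulator uses teleportation, as in Refs.~\cite{DFPR,Asym}. Property (P) and the estimate~\eqref{eq:tail} are proved in the next two subsections.

\emph{Frequencies.} For a register that holds an angle, let $\ket{\hat v}=8^{-1/2}\sum_\theta\omega^{\theta v}\ket\theta$, and call $v$ its frequency. An ideal pulse and its record are purified by
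\begin{equation}\label{eq:ideal}
\frac1{\sqrt8}\sum_\theta\ket\theta\ket{+_\theta}
=\frac{\ket{\hat0}\ket0+\ket{\hat1}\ket1}{\sqrt2}.
\end{equation}
Let $W$ be an isometry that dilates the channel $\Lambda$. By Uhlmann's theorem, each $\rho_\theta$ has a purification $\ket{\psi_\theta}$ for which $\bra{\psi_\theta}W\ket{+_\theta}$ equals the trace norm in Eq.~\eqref{eq:leak}. The state $\sum_\theta\sqrt{p_\theta}\ket\theta\ket{\psi_\theta}$ then has overlap at least $\sqrt{1-\lambda}$ with the image of \eqref{eq:ideal} under $W$. Its frequency is therefore faulty with probability at most $\lambda$.

Let $\ket\Psi$ be the product of these states over all pulses. Every action of the client is diagonal in the angle basis. Nothing observable changes if she starts from $\ket\Psi$ and keeps her records coherent.

\emph{One step.} Fix a code, an arbitrary report $b$, and the signed target $\tilde\phi$. Let $c$ satisfy $c\cdot u=\tilde\phi\cdot\ell(u)$ for all $u\in A$. Equation~\eqref{eq:delta} says that $\tilde\theta+\delta\in c+A^\perp$. The client's choice of $\delta$ is thus a measurement of her $N$ records, with elements
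\begin{equation}
E_\delta(\tilde\phi)=\frac1{|A^\perp|}\sum_{\theta:\ \tilde\theta+\delta\in c+A^\perp}\ket\theta\bra\theta .
\end{equation}
For $v,w\in\Zn^N$ put $u_i=(-1)^{b_i}(w_i-v_i)$, so that $\theta\cdot(w-v)=\tilde\theta\cdot u$. Summing the character over the coset, and using $A^{\perp\perp}=A$, gives
\begin{equation}\label{eq:elements}
\bra{\hat v}E_\delta(\tilde\phi)\ket{\hat w}=
\begin{cases}8^{-N}\omega^{\tilde\phi\cdot\ell(u)-\delta\cdot u}&\text{if }u\in A,\\0&\text{otherwise.}\end{cases}
\end{equation}

Call $v$ and $w$ equivalent if $u\in A$. Since $\ell$ is additive, there is a function $z_b:\Zn^N\to\Zn^k$ with $\ell(u)=z_b(w)-z_b(v)$ for all equivalent pairs. It is determined up to an additive constant on each class.

Fix a class and a coordinate $j$. By (P), the values of the $j$th coordinate of $z_b$ on the good vectors of this class differ pairwise by $0$ or $\pm1$. They therefore lie in two adjacent elements of $\Zn$. We choose the constants so that
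\begin{equation}\label{eq:z}
z_b(v)\in\{0,1\}^k\quad\text{for every good }v .
\end{equation}
This choice does not depend on $\tilde\phi$. Define the unitary $D(\tilde\phi)\ket{\hat v}=\omega^{\tilde\phi\cdot z_b(v)}\ket{\hat v}$. Equation~\eqref{eq:elements} now reads
\begin{equation}\label{eq:conj}
E_\delta(\tilde\phi)=D(\tilde\phi)^\dagger E_\delta(0)D(\tilde\phi).
\end{equation}
The client may therefore apply $D(\tilde\phi)$, perform the fixed measurement $E(0)$, and discard the old records.

\emph{Intermediate steps.} Here $k=1$ and $\phi$ is uniform, so the client can hold $\phi$ in a new register prepared in $\ket{\hat0}$. She applies $\omega^{s\phi}D(\tilde\phi)$, controlled on this register. The extra phase is diagonal in $\phi$ and has no observable effect. If the old records have frequency vector $v$, the new register acquires the frequency $s+(-1)^sz_b(v)$. By \eqref{eq:z}, this lies in $\{0,1\}$ whenever $v$ is good, whatever the server has reported.

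We track the possible faults with flags. Given flags on the inputs of a step, we flag its output if faults at the flagged inputs would make the input vector not good. We flag the output of a cleaning round if any of its 20 attempts is flagged. Call a frequency vector of the current records \emph{admissible} if flagging its faulty entries leads to flags in at most $h$ blocks of the outer code.

Removing faults preserves admissibility. By the previous paragraphs, each intermediate step maps admissible frequency vectors to admissible ones, and so does any choice among the 20 attempts. Operations on other systems, including the server's operations and the measurement of the old records, cannot enlarge the support of the current records. Hence a state that is initially supported on admissible vectors is supported on good vectors when the outer code is reached.

Let $\Pi$ project the initial records onto the admissible vectors. In $\ket\Psi$ their faults are independent, and we show below that
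\begin{equation}\label{eq:tail}
\|(1-\Pi)\ket\Psi\|^2\le4^{-h}.
\end{equation}
Replacing $\ket\Psi$ by the normalised state $\ket{\Psi'}\propto\Pi\ket\Psi$ therefore changes the whole interaction by at most $2^{-h}$ in trace distance.

\emph{The simulator.} The simulator prepares $\ket{\Psi'}$ and plays the coherent client in all intermediate steps, which do not involve her input. In the last step it receives $b$. It takes its copy of $\ket{+_\phi}$, padded with $\ket{+_0}$ if $k<h$, and applies
\begin{equation}
\ket{\hat v}\ket x\mapsto\ket{\hat v}\ket{x\oplus z_b(v)}
\end{equation}
to the records and these $h$ qubits. This map is defined on the support of the records by \eqref{eq:z}. The simulator then measures the qubits in the computational basis and calls the outcome $s$. This multiplies $\ket{\hat v}$ by
\begin{equation}
2^{-h/2}\omega^{\phi\cdot(s\oplus z_b(v))}
=2^{-h/2}\omega^{\phi\cdot s}\,\omega^{\tilde\phi\cdot z_b(v)} .
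\end{equation}
Thus $s$ is uniform, and $D(\tilde\phi)$ has been applied up to a global phase. The simulator measures $E(0)$ and sends $s$ and $\delta$. By \eqref{eq:conj}, it reproduces exactly the client who starts from $\ket{\Psi'}$. The security error is at most $2^{-h}$.

\subsection{Construction of the codes}

Let $\cC^{*4}$ be the binary span of the coordinatewise products of four words of $\cC$. It contains the products of fewer words too, because a binary word equals its own square. Call a set $U$ of input positions \emph{determining} if every word of $\cC^{*4}$ that vanishes on $U$ also vanishes at all output positions.

\emph{Claim. Let $U$ be determining and let $(u,u')\in\cA$. If $u$ vanishes on $U$, then $u'=0$. If $u$ takes values in $\{0,\pm1\}$ on $U$, then $u'\in\{0,\pm1\}^k$.}

Write $(u,u')$ as a sum of words of $\cC$ modulo 8, with repetitions allowed. At a position where the integer sum is $n$, Lucas' theorem gives its three lowest binary digits as $\binom n1$, $\binom n2$ and $\binom n4$ modulo 2. These are the elementary symmetric polynomials of degrees 1, 2 and 4 in the summands. So the digits form binary words $\beta_0,\beta_1,\beta_2$, which are sums of products of one, two and four codewords.

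All three words lie in $\cC^{*4}$, which proves the first statement. The residues $0$, $1$ and $7$ are exactly those for which $\beta_1+\beta_2=0$ and $\beta_1+\beta_0\beta_1=0$. These two words also lie in $\cC^{*4}$, which proves the second statement.

The first statement shows that $\ell$ is well defined. The second gives (P), provided that for any two good vectors the positions where neither is faulty form a determining set. Indeed, $u_i\in\{0,\pm1\}$ at those positions. We check this condition for each code.

\emph{The small codes.} For the repetition code, every word is constant, so any one position is determining. Two good vectors share a position without a fault. For the 31-qubit code, a word of $\cC^{*4}$ is a polynomial of degree at most four on $\F_2^5$ and has even weight. If it vanishes at 31 points, it vanishes at the last one.

A transversal $T$ gate alone does not imply (P). The familiar 15-qubit code consists of the affine functions on $\F_2^4$, with one point as the output. Its span contains $1-2x_1x_2-2x_3x_4$, which equals $-3$ at the point $1111$ and $\pm1$ everywhere else.

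\emph{The outer code.} We follow the pattern of Refs.~\cite{SanJose,Lin,Meiburg}, which reduce an algebraic-geometry code to a binary one. We give the details because we need (P) in addition to transversality.

Let $q=64^2=2^{12}$. For every $h=64^i$, the tower of Garcia and Stichtenoth~\cite{GS} contains a curve over $\F_q$ of genus $g\le h$, with a rational point $P_\infty$ and at least $63h$ further rational points. Evaluations of a basis of the Riemann--Roch spaces $\mathcal L(aP_\infty)$ at these points can be computed in polynomial time~\cite{Shum}. Choose distinct points $P_1,\dots,P_{51h}$ and $Q_1,\dots,Q_h$ among the further points, and put $G=6hP_\infty$.

For each $f\in\mathcal L(G)$ with all $f(Q_j)\in\F_2$, take the word
\begin{equation}
y_{i,a}=\tr\big(a f(P_i)\big),\qquad y'_j=f(Q_j).
\end{equation}
Here $\tr:\F_q\to\F_2$ is the field trace, and $a$ runs over the 4095 nonzero elements of $\F_q$, which label the positions of block $i$. Since $\deg(G-\sum_jQ_j)=5h\ge2g-1$, the Riemann--Roch theorem shows that every $y'$ occurs.

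Recall that $\tr(x)=\sum_{e=0}^{11}x^{2^e}$, and that $\sum_{a\ne0}a^n$ equals 1 if 4095 divides $n$ and 0 otherwise. Hence
\begin{equation}\label{eq:B}
\sum_{a\ne0}a^{-8}\prod_{r=1}^4\tr(ax_r)
=\sum_{e}\prod_{r=1}^4x_r^{2^{e_r}}=:B(x_1,\dots,x_4),
\end{equation}
where $0\le e_r\le11$ and $\sum_r2^{e_r}\equiv8\pmod{4095}$. This sum of powers is at most 8192, so it equals 8 or 4103. The number $4103=2^{12}+4+2+1$ has four nonzero binary digits. Writing it as a sum of four powers of two would require $2^{12}$, which is excluded.

The remaining solutions are $2+2+2+2$ and the twelve orderings of $4+2+1+1$. So $B$ is homogeneous of degree 8. It has an odd number of terms, and therefore equals $x_1x_2x_3x_4$ when all $x_r\in\F_2$.

Now let $(\xi,\xi')\in\cC^{*4}$ be a sum of products of the words that belong to functions $f_1,\dots,f_4$. Let $F\in\mathcal L(8G)$ be the corresponding sum of the functions $B(f_1,\dots,f_4)$. Then
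\begin{equation}
F(P_i)=\sum_{a\ne0}a^{-8}\xi_{i,a},\qquad F(Q_j)=\xi'_j .
\end{equation}
A nonzero function in $\mathcal L(8G)$ has at most $48h$ zeros. If $\xi$ vanishes on more than $48h$ blocks, then $F=0$ and $\xi'=0$. Two good vectors leave at least $49h$ blocks without a fault, which proves (P).

\emph{Decoding.} A phase error $Z^e$ defines symbols $t_i=\sum_a a\,e_{i,a}\in\F_q$. It multiplies the basis state that belongs to $f$ by the sign $(-1)^{\tr\sum_it_if(P_i)}$. Errors with the same symbols therefore act identically on the code.

The measured operators belong to the $\F_q$-linear space $\mathcal L(G-\sum_jQ_j)$. They reveal $\sum_it_if(P_i)$ for every $f$ in that space. This is the syndrome of a Goppa code of designed distance $d=5h-2g+2$. The algorithm of Skorobogatov and Vl\u{a}du\c{t}~\cite{SV} recovers $t$ in polynomial time if at most $(d-1-g)/2$ symbols are nonzero. Since $g\le h$, this covers errors in any $h$ blocks.

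The client is efficient too. Modulo 8, a binary sum of words $c_r$ equals
\begin{equation}
\sum_rc_r-2\sum_{r<r'}c_rc_{r'}+4\sum_{r<r'<r''}c_rc_{r'}c_{r''}.
\end{equation}
It follows that $\cA$ is generated by the binary sums of at most three basis words. Equation~\eqref{eq:delta} is thus a linear system over $\Zn$ of polynomial size.

\subsection{Suppression of noise and leakage}

Consider an honest server, and let $\bar\sigma=\sum_\theta p_\theta Z(-\theta)\sigma_\theta Z(-\theta)^\dagger$. After the initial step with $R=1$, the qubit with new angle $\phi$ is in the state
\begin{equation}
Z(\phi)\,\frac{\bar\sigma+X\bar\sigma X}{2}\,Z(\phi)^\dagger .
\end{equation}
This is $\ket{+_\phi}$ with a $Z$ error whose probability is at most $\nu$ and does not depend on $\phi$. In each later step, $Z$ errors commute up to a sign with the operations in (i) and with the rotations. We therefore only need to follow independent $Z$ errors for correctness, and independent flags for blindness.

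A repetition step of length $R$ has error probability at most $R\nu$. For $\lambda<1/2$, the Chernoff bound limits its flag probability to $[4\lambda(1-\lambda)]^{R/2}$. Under either hypothesis of Result~1, both probabilities are thus at most $1/200$ before the cleaning rounds.

Suppose that both are at most $p\le1/200$ at the start of a round. After the fivefold repetition, the flag probability is at most $10p^3$ and the error probability is at most $5p\le1/40$. The output of the round is flagged with probability at most $20\cdot31\cdot10p^3=6200p^3$.

An undetected error of the 31-qubit code is a word of the Hamming code, and it affects the output exactly when its weight $n$ is odd. There is no such word of weight 1, and there are at most $\binom{31}{n-1}/n$ of weight $n$. Put $\tau=5p/(1-5p)\le200p/39\le1/39$. We divide by the probability of no error, which is a lower bound on the probability of acceptance. An accepted attempt is then wrong with probability at most
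\begin{equation}
\sum_{n=3,5,\dots}\frac1n\binom{31}{n-1}\tau^n\le160\,\tau^3\le21600\,p^3 .
\end{equation}
An attempt is rejected with probability at most $1-(1-5p)^{31}\le\min(0.55,155p)$. All 20 are rejected with probability at most $0.55^{17}(155p)^3\le150p^3$.

After the round, both probabilities are therefore at most $22000p^3$. Starting from $1/200$, the successive bounds are $2.8\times10^{-3}$, $4.9\times10^{-4}$, $2.6\times10^{-6}$ and $4\times10^{-13}$.

Each block of the outer code thus contains a flag with probability less than $1/600$, independently of the other blocks. The same is true of errors. The probability that more than $h$ blocks are affected is at most
\begin{equation}
\binom{51h}{h}600^{-h}\le\Big(\frac{51e}{600}\Big)^h\le4^{-h}.
\end{equation}
For flags this is Eq.~\eqref{eq:tail}. For errors it shows that the honest server obtains $\ket{+_\phi}$ except with probability $4^{-h}$. This completes the proof of Result~1.

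\subsection{Leakage through multi-photon emissions}

We first bound the probability of an honest abort. For both photon statistics, a pulse is an arriving signal with probability at least $\frac12\mu\eta/(1+\mu\eta)\ge\mu\eta/4$. The expected number of arriving signals is thus at least $2N_0$. The expected number of all arrivals is at most $\eta M\le9N_0/\mu$. By the Chernoff bounds, the client aborts with probability at most $e^{-N_0/4}+e^{-3N_0/\mu}$. Together with the error $4^{-h}$ of the distillation, this is less than $2^{-h}$.

For blindness, condition on all photon numbers. The emitted states then do not depend on which pulses are signals. These labels are therefore independent of each other and of the server's list.

For $m\ge2$, the probability of $m$ photons in a signal, divided by that in a decoy, is $e^{1-\mu}\mu^m$ for Poisson light and at most $2(2\mu)^m$ for thermal light. Both are at most $8\mu^2$. So each listed multi-photon pulse is a signal with probability at most $8\mu^2$. A list of at most $18N_0/\mu$ pulses contains $h$ or more multi-photon signals with probability at most
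\begin{equation}
\Big(\frac{144\,e\,\mu N_0}{h}\Big)^h=(0.09\,e)^h\le4^{-h}.
\end{equation}

The purified record of an empty pulse has frequency 0, and that of a single photon has frequencies 0 and 1. Each multi-photon signal can lead to flags in at most one block of the outer code. Outside the event just bounded, the selected records are therefore supported on admissible vectors.

The simulator runs the source and the selection itself, keeping the angles coherent, and then continues as before. It is exact except with probability $4^{-h}$. This proves Result~2.

\subsection{Proof of the lower bound}

Let $\phi$ be uniform, and let $J$ be the total number of photons that reach the honest server. We show that $P:=\Pr[J<k]\le11\epsilon$.

Consider a server who applies the loss himself, counts the arriving photons, and follows the protocol. He starts from pure ancillas, measures completely everything that he would otherwise discard, and records all outcomes and messages. His output is that of the honest server.

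Given his record, his whole action is one linear map on the arriving photons. A pulse of $m$ photons has polarisation dimension $m+1\le2^m$. The output therefore lies in a subspace of dimension at most $2^J$, which the record determines. Let him finish by projecting onto this subspace, which in the real protocol changes nothing.

By correctness, the probability that $J<k$ and that the output passes a test for $\ket{+_\phi}$ is at least $P-\epsilon$. In the simulation it is at least $P-2\epsilon$. There, the simulator and this server together form an instrument that acts on $\ket{+_\phi}$. Its Kraus operators $K$ for the records with $J<k$ have rank at most $2^{k-1}$.

Expand $K=\sum_\Sigma K_\Sigma\Sigma$ in Pauli strings $\Sigma$. Averaged over $\phi$, the expectation values of different strings in $\ket{+_\phi}$ are orthogonal. Each string other than the identity has mean square at most $1/2$. Moreover, $|\Tr K|^2\le2^{k-1}\Tr K^\dagger K$ by the rank bound. Hence
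\begin{align}
\mathbb E_\phi\,|\bra{+_\phi}K\ket{+_\phi}|^2
&\le\tfrac12\,4^{-k}|\Tr K|^2+\tfrac12\,2^{-k}\Tr K^\dagger K\nonumber\\
&\le\tfrac34\,2^{-k}\Tr K^\dagger K .
\end{align}
The average of $\ket{+_\phi}\bra{+_\phi}$ is maximally mixed. So the sum of $2^{-k}\Tr K^\dagger K$ over these operators is at most the simulated probability of $J<k$, which is at most $P+\epsilon$. We obtain $P-2\epsilon\le\frac34(P+\epsilon)$, that is, $P\le11\epsilon$.

The first inequality in \eqref{eq:lower} follows from $\eta M\ge\mathbb EJ\ge(1-P)k$. For the second, Jensen's inequality shows that each pulse is lost completely with conditional probability $\mathbb E(1-\eta)^m\ge1-\eta$. Therefore $(1-\eta)^M\le\Pr[J=0]\le P$, which proves Result~3.

\end{document}
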